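# A short proof of the sparsity and power-law properties of graphex processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caron, Panero and Rousseau determined the almost sure growth of the number of nodes, and of the number of nodes of each degree, in a graphex process with a regularly varying marginal. We give a short proof of their theorem, under the same assumptions and in all four of their regimes. Their second moment computations are replaced by a union bound over three events, obtained by resampling the common neighbours of two nodes. The same device gives the almost sure limit of the local clustering coefficients. We also derive their central limit theorem for the number of nodes of a sparse graph from a linear projection.

## 1 Introduction

Large networks tend to be sparse and to have heavy-tailed degrees. Vertex-exchangeable random graphs cannot reproduce this, being either dense or empty (Aldous, 1981; Orbanz and Roy, 2015). Caron and Fox (2017) obtained sparse models by requiring exchangeability of a point process of edges instead, and Veitch and Roy (2015) and Borgs et al. (2018) developed this idea into the theory of *graphex processes*. Such a process is built from a symmetric measurable function $W:\mathbb R_+^2\to[0,1]$ and a unit-rate Poisson process $(\theta_i,\vartheta_i)_{i\ge1}$ on $\mathbb R_+^2$. Given the points, the edge indicators are drawn independently as

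$$Z_{ik}=Z_{ki}\sim\text{Bernoulli}\{W(\vartheta_i,\vartheta_k)\},\qquad i\le k. \tag{1}$$

The graph of size $\alpha$ consists of the edges between points with $\theta_i\le\alpha$, together with their endpoints.

The main theorem of Caron, Panero and Rousseau (2023, Theorem 4), cited below as CPR, describes these graphs through a tail index $\sigma\in[0,1]$ of $W$. Almost surely, the number of nodes grows like $\alpha^{1+\sigma}$ up to a slowly varying factor, and for $0<\sigma<1$ the degrees follow a power law with exponent $1+\sigma$. Most of their proof is spent on the variance of the number of nodes of degree exactly $j$. We show that this quantity can be avoided. Our contributions are the following.

- (i) We prove the theorem from one variance inequality for the number of nodes of degree at least $j$. The inequality holds for every $j$ and every integrable $W$, and its proof never computes the joint law of two degrees.
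- (ii) We obtain the almost sure limit of the local clustering coefficients in the same way, including the case of a zero limit.
- (iii) We give an elementary proof of the central limit theorem of CPR in the sparse regime.
- (iv) In the power-law regime, we find the sharp exponent in their assumption on common neighbours.

Section 2 fixes the setting. The main theorem is stated in Section 3.1. **Its whole proof is Section 3.2, together with the computation of the means in Appendix A.** It uses only the textbook facts listed in Appendix B. Items (ii), (iii) and (iv) are complements, treated in Sections 3.3, 4 and 6. Earlier work is discussed in Section 5.

Limits are taken as $\alpha\to\infty$ unless another variable is named, and $X_\alpha\sim Y_\alpha$ means that the ratio tends to one. Integrals without a stated domain run over $\mathbb R_+$ in each variable. Constants may depend on $W$ and $j$, but never on $\alpha$.

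## 2 Notations and Assumptions

### 2.1 Notations

We suppose throughout that

$$0<\overline W=\iint W(x,y)\,dx\,dy<\infty,\qquad \int W(x,x)\,dx<\infty .$$

For a given $\alpha$, a *point* is a Poisson point with $\theta_i\le\alpha$. Its *type* is $\vartheta_i$ and its degree is $\sum_k Z_{ik}\mathbf 1_{\theta_k\le\alpha}$, so a loop counts once. A *node* is a point of positive degree. For $j\ge1$, write $N_{\alpha,j}$ for the number of nodes of degree $j$ and

$$\widetilde N_{\alpha,j}=\sum_{k\ge j}N_{\alpha,k},\qquad N_\alpha=\widetilde N_{\alpha,1}.$$

Each $\widetilde N_{\alpha,j}$ is non-decreasing in $\alpha$. Define

$$\mu(x)=\int W(x,z)\,dz,\qquad \nu(x,y)=\int W(x,z)W(y,z)\,dz\le\min\{\mu(x),\mu(y)\}. \tag{2}$$

To *add a point* of type $x$ means to insert it and draw its edges and its loop independently by the rule (1). The degree $D_x$ of a single added point is the sum of a Poisson variable with mean $\alpha\mu(x)$ and an independent Bernoulli variable with mean $W(x,x)$. With $\alpha$ and $j$ understood, set

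$$p(x)=\mathrm{pr}(D_x\ge j),\qquad q(x)=1-p(x).$$

Markov's inequality, applied to $D_x$ and to $2^{-D_x}$, gives

$$p(x)\le W(x,x)+\alpha\mu(x),\qquad q(x)\le 2^je^{-\alpha\mu(x)/2}. \tag{3}$$

By the Mecke formula, $E(\widetilde N_{\alpha,j})=\alpha\int p$, which is finite by (3).

### 2.2 Assumptions

Both assumptions are those of CPR. The first fixes the tail of $\mu$.

**Assumption 1.** *The function $\mu$ is non-increasing, and $\mu^{-1}(u)=\inf\{x>0\mid\mu(x)\le u\}$ satisfies*

$$\mu^{-1}(u)\sim u^{-\sigma}\ell(1/u)\quad\text{as }u\to0,$$

*for some $\sigma\in[0,1]$ and some slowly varying function $\ell$.*

The four regimes are dense ($\sigma=0$, $\ell$ bounded), almost dense ($\sigma=0$, $\ell\to\infty$), power-law ($0<\sigma<1$) and almost extremely sparse ($\sigma=1$). Since $\mu^{-1}(u)$ is the Lebesgue measure of $\{\mu>u\}$, we have $\int\mu^{-1}=\overline W$.

The second assumption limits the number of neighbours shared by nodes of small degree.

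**Assumption 2.** *There are $C_1,a,x_0>0$ with $\mu(x_0)>0$ such that*

$$\nu(x,y)\le C_1\mu(x)^a\mu(y)^a\quad\text{for all }x,y>x_0,$$

*where $a>\max(1/2,\sigma)$ if $\sigma<1$, and $a=1$ if $\sigma=1$.*

CPR also allow $x_0=0$. This is no more general, because $\mu$ is positive near zero. As is implicit in their formulas, we take $W(x,x)=0$ wherever $\mu(x)=0$. Remark 4 removes this convention.

## 3 Asymptotic behaviour of the degrees and of the clustering

### 3.1 Number of nodes and degree distribution

Let $\ell_\sigma=\Gamma(1-\sigma)\ell$ if $\sigma<1$, and $\ell_1(t)=\int_t^\infty y^{-1}\ell(y)\,dy$ if $\sigma=1$. For integers $j>\sigma$, put $c_j=\Gamma(j-\sigma)/(j-1)!$. We begin with the means. The computation is classical (Karlin, 1967; Gnedin et al., 2007) and is given in Appendix A.

**Theorem 1.** *Under Assumption 1,*

$$E(N_\alpha)\sim\alpha^{1+\sigma}\ell_\sigma(\alpha),\qquad E(\widetilde N_{\alpha,j})\sim c_j\,\alpha^{1+\sigma}\ell(\alpha)\quad\text{for }j>\sigma .$$

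The main theorem says that the counts follow their means.

**Theorem 2** (CPR, Theorem 4). *Under Assumptions 1 and 2, almost surely,*

$$\widetilde N_{\alpha,j}\sim E(\widetilde N_{\alpha,j})\quad\text{for every }j\ge1. \tag{4}$$

*Consequently $N_\alpha\sim\alpha^{1+\sigma}\ell_\sigma(\alpha)$, and*

$$\frac{N_{\alpha,j}}{\alpha^{1+\sigma}\ell(\alpha)}\to\frac{\sigma\Gamma(j-\sigma)}{j!}\quad\text{for every }j>\sigma. \tag{5}$$

*In particular, if $\sigma=0$ then $N_{\alpha,j}=o\{\alpha\ell(\alpha)\}$ for all $j\ge1$. If $\sigma=1$, then $N_{\alpha,1}\sim\alpha^2\ell_1(\alpha)$ and $N_{\alpha,j}=o\{\alpha^2\ell_1(\alpha)\}$ for $j\ge2$.*

The number of edges satisfies $N^{(e)}_\alpha\sim\alpha^2\overline W/2$ almost surely (Borgs et al., 2018, Proposition 56). Taking ratios gives the following.

**Corollary 3** (Sparsity and power law). *Under Assumptions 1 and 2, almost surely, $\log N^{(e)}_\alpha/\log N_\alpha\to2/(1+\sigma)$. Moreover $N_{\alpha,1}/N_\alpha\to1$ if $\sigma=1$, while for $\sigma<1$ and $j\geq 1$,*

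$$\frac{N_{\alpha,j}}{N_\alpha}\to\frac{\sigma\Gamma(j-\sigma)}{j!\,\Gamma(1-\sigma)} .$$

**Remark 4.** The convention on loops matters only in the dense regime, since otherwise $\mu>0$ everywhere. Without it, the graph also contains isolated loops, which arrive as a Poisson process of rate $\lambda=\int_{\{\mu=0\}}W(x,x)\,dx$. They add $\lambda\alpha+o(\alpha)$ to $N_\alpha$ and $N_{\alpha,1}$, both in mean and almost surely, and leave the other degree counts unchanged. So (4) still holds.

### 3.2 Proof of Theorem 2

The following inequality needs neither assumption.

**Proposition 5.** *For all $\alpha>0$ and $j\ge1$,*

$$\mathrm{var}(\widetilde N_{\alpha,j})\le E(\widetilde N_{\alpha,j})+2\alpha^2\int\mu(x)q(x)\,dx+\alpha^3\iint\nu(x,y)\sqrt{q(x)q(y)}\,dx\,dy. \tag{6}$$

**Proof.** Add two points, of types $x\neq y$, and let $P(x,y)$ be the probability that both have degree at least $j$. Their degrees are

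$$A_x+K+B\qquad\text{and}\qquad A_y+K+B .$$

Here $B$ indicates an edge between them, $K$ counts the original points joined to both, and $A_x$, $A_y$ count their remaining edges, loops included. By the colouring theorem these four variables are independent, and $E(B)=W(x,y)$, $E(K)=\alpha\nu(x,y)$.

Let $K'$ be a copy of $K$, independent of all four, and put

$$D=A_x+K,\qquad D'=A_y+K'.$$

These have the laws of $D_x$ and $D_y$. Moreover $D$ is independent of $B$, and $D'$ is independent of $(D,K,B)$.

Suppose both added points have degree at least $j$. If $D<j$, then $B=1$. If $D'<j$, then $A_y<j$, so $K+B\ge1$. Therefore

$$
\begin{aligned}
P(x,y)&\le\mathrm{pr}(D\ge j,\ D'\ge j)+\mathrm{pr}(D<j,\ B=1)+\mathrm{pr}(D'<j,\ K+B\ge1)\\
&\le p(x)p(y)+W(x,y)\{q(x)+q(y)\}+\alpha\nu(x,y)\,q(y).
\end{aligned}
$$

As $P$ is symmetric, the last factor $q(y)$ may be replaced by $\min\{q(x),q(y)\}$, and hence by $\sqrt{q(x)q(y)}$. The Mecke formula gives

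$$\mathrm{var}(\widetilde N_{\alpha,j})=\alpha\int p+\alpha^2\iint\{P(x,y)-p(x)p(y)\}\,dx\,dy, \tag{7}$$

and (6) follows. ∎

**Step 1: the size of the variance.** If $\sigma=1$, let $s=1$. Otherwise choose $s$ with

$$\sigma<s<\min(1,\ a,\ \sigma+a-\tfrac12).$$

Then $\int\mu^s<\infty$. For $s=1$ the integral is $\overline W$. For $s<1$ it equals $s\int u^{s-1}\mu^{-1}(u)\,du$, which converges at zero because $s>\sigma$, and at infinity because $\mu^{-1}$ is integrable.

Since $s\le\min(1,a)$, the bound on $q$ in (3) gives a constant $C$ such that

$$\alpha\mu\,q\le C(\alpha\mu)^s,\qquad(\alpha\mu)^a\sqrt q\le C(\alpha\mu)^s .$$

The second term of (6) is thus $O(\alpha^{1+s})$. By Assumption 2, the region $x,y>x_0$ contributes to the third term at most

$$C_1\alpha^{3-2a}\left\{\int(\alpha\mu)^a\sqrt q\right\}^2=O(\alpha^{3-2a+2s}).$$

By (2) and (3), each of the regions $x\le x_0$ and $y\le x_0$ contributes at most $2^{j/2}x_0\overline W\alpha^3e^{-\alpha\mu(x_0)/4}$, which tends to zero.

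Both exponents $1+s$ and $3-2a+2s$ are smaller than $2+2\sigma$, and $E(\widetilde N_{\alpha,j})=\alpha^{1+\sigma+o(1)}$ by Theorem 1. So for some $\kappa>0$,

$$\mathrm{var}(\widetilde N_{\alpha,j})=O\{\alpha^{-\kappa}E(\widetilde N_{\alpha,j})^2\}.$$

**Step 2: almost sure convergence.** By Chebyshev's inequality and the Borel–Cantelli lemma, (4) holds along $\alpha_n=n^{2/\kappa}$. For $\alpha_n\le\alpha\le\alpha_{n+1}$, monotonicity gives

$$\frac{\widetilde N_{\alpha_n,j}}{E(\widetilde N_{\alpha_{n+1},j})}\le\frac{\widetilde N_{\alpha,j}}{E(\widetilde N_{\alpha,j})}\le\frac{\widetilde N_{\alpha_{n+1},j}}{E(\widetilde N_{\alpha_n,j})}.$$

Since $\alpha_{n+1}\sim\alpha_n$, Theorem 1 shows that consecutive means are equivalent. Both bounds therefore tend to one, which proves (4).

Finally, $N_{\alpha,j}=\widetilde N_{\alpha,j}-\widetilde N_{\alpha,j+1}$ and $c_j-c_{j+1}=\sigma\Gamma(j-\sigma)/j!$, which gives (5). The statements for $\sigma=1$ follow because $\ell=o(\ell_1)$. ∎

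### 3.3 Local clustering coefficients

The local clustering coefficient of a node of degree $j\ge2$ is the number of triangles containing it, divided by $\binom j2$. Let $C^{(\ell)}_{\alpha,j}$ be its average over the nodes of degree $j$, and $\overline C^{(\ell)}_\alpha$ its average over the nodes of degree at least two. Empty averages are zero.

**Proposition 6.** *Suppose that Assumptions 1 and 2 hold with $0<\sigma<1$, and that*

$$\beta(x):=\mu(x)^{-2}\iint W(x,y)W(x,z)W(y,z)\,dy\,dz\to b\quad\text{as }x\to\infty.$$

*Then, almost surely, $C^{(\ell)}_{\alpha,j}\to b$ for all $j\ge2$, and $\overline C^{(\ell)}_\alpha\to b$.*

For $b>0$ this is Proposition 11 of CPR. For $b=0$ they obtain convergence of $C^{(\ell)}_{\alpha,j}$ in probability.

**Proof.** Fix $j$. Give each point a *score*: zero if its degree is below $j$, its clustering coefficient if its degree is $j$, and one if its degree exceeds $j$. Adding points never lowers a score, so the total score

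$$Y_\alpha=\widetilde N_{\alpha,j+1}+N_{\alpha,j}C^{(\ell)}_{\alpha,j}$$

is non-decreasing in $\alpha$.

*Mean.* Given that an added point of type $x$ has no loop and $j$ neighbours, their types are independent with density $W(x,\cdot)/\mu(x)$. Any two of them are then joined with probability $\beta(x)\le1$. Hence

$$E(N_{\alpha,j}C^{(\ell)}_{\alpha,j})=\alpha\int\beta(x)\,\mathrm{pr}(D_x=j)\,dx+O(\alpha)=\{b+o(1)\}E(N_{\alpha,j}),$$

because points with loops, and types in any bounded interval, contribute only $O(\alpha)=o\{E(N_{\alpha,j})\}$. Thus $E(Y_\alpha)\sim\{c_{j+1}+b(c_j-c_{j+1})\}\alpha^{1+\sigma}\ell(\alpha)$.

*Variance.* Add two points as in Proposition 5, with scores $\psi_x,\psi_y$. Let $\phi$ be the score of $x$ when $y$ is removed. Let $\phi'$ be the score of $y$ when $x$ is removed and the Poisson process of common neighbours is replaced by an independent copy, joined to $y$ and with its other edges drawn afresh.

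Then $\phi$ and $\phi'$ are distributed as the scores of single added points. Also $\phi$ is independent of $B$, and $\phi'$ is independent of $(\phi,K,B)$, since they use disjoint colour classes and disjoint edges. We have $\psi_x=\phi$ if $B=0$, and $\psi_y\le\phi'$ if $K=B=0$. As scores lie in $[0,1]$,

$$\psi_x\psi_y\le\phi\psi_y+B(1-\phi)\le\phi\phi'+B(1-\phi)+(K+B)(1-\phi').$$

Taking expectations as before yields (6) for $Y_\alpha$, with $q(x)$ replaced by $1-E(\phi)\le\mathrm{pr}(D_x\le j)\le2^{j+1}e^{-\alpha\mu(x)/2}$.

Steps 1 and 2 now give $Y_\alpha\sim E(Y_\alpha)$ almost surely. Subtracting $\widetilde N_{\alpha,j+1}$ and dividing by $N_{\alpha,j}$ shows that $C^{(\ell)}_{\alpha,j}\to b$.

In the average $\overline C^{(\ell)}_\alpha$, the nodes of degree at least $J$ carry weight $\widetilde N_{\alpha,J}/\widetilde N_{\alpha,2}\to c_J/c_2$. This limit tends to zero as $J\to\infty$, so $\overline C^{(\ell)}_\alpha\to b$. ∎

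## 4 Central limit theorem

### 4.1 Statement of the result

We use Assumption 4 of CPR and the third-order case of their Assumption 5, which they impose up to order six.

**Assumption 3.** *(a) There are $C_0,C_1,x_0>0$ such that $C_0\mu(x)\mu(y)\le\nu(x,y)\le C_1\mu(x)\mu(y)$ for all $x,y>x_0$.*

*(b) There is a function $L\ge0$, with a finite limit at infinity and $\int L\mu<\infty$, such that for all $x_1,x_2,x_3>0$,*

$$\int\prod_{i=1}^3W(x_i,z)\,dz\le\prod_{i=1}^3L(x_i)\mu(x_i).$$

**Theorem 7** (CPR, Theorem 18). *If $\mu$ has unbounded support and Assumptions 1 and 3 hold, then*

$$\frac{N_\alpha-E(N_\alpha)}{\sqrt{\mathrm{var}(N_\alpha)}}\to\mathcal N(0,1)\quad\text{in distribution.}$$

### 4.2 Proof

Take $j=1$, so that $q(x)=\{1-W(x,x)\}e^{-\alpha\mu(x)}$, and let $m=\int p=E(N_\alpha)/\alpha$. Here $\mu>0$ everywhere, and Theorem 1 gives

$$m\to\infty,\qquad m=\alpha^{\sigma+o(1)},\qquad E(N_{\alpha,1})=\{\sigma+o(1)\}\alpha m. \tag{8}$$

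By (3), both $p(x)q(x)$ and $\alpha\mu(x)q(x)$ are at most

$$\mathrm{pr}(D_x=1)=W(x,x)e^{-\alpha\mu(x)}+\alpha\mu(x)q(x), \tag{9}$$

whose integral is $E(N_{\alpha,1})/\alpha$.

**The projection.** An added point of type $z$ may become a node, and it turns into nodes the isolated points to which it is joined. The mean increase in $N_\alpha$ is therefore

$$f(z)=p(z)+h(z),\qquad h(z)=\alpha\int W(z,x)q(x)\,dx.$$

The function $f$ is integrable. By Assumption 3(b), $\int h^3\le(\alpha\int L\mu q)^3=O(m^3)$. Indeed, $L$ is bounded on some interval $[x_*,\infty)$, on which we use $\alpha\mu q\le p$, and the rest of $\alpha\int L\mu q$ is at most $\alpha e^{-\alpha\mu(x_*)}\int L\mu\to0$. Hence $\int f^3=O(m^3)$.

Let $S=\sum_if(\vartheta_i)\mathbf 1_{\theta_i\le\alpha}$. Its variance is

$$v=\alpha\int f^2=\alpha\int p^2+2\alpha^2\iint W(x,y)p(x)q(y)\,dx\,dy+\alpha^3\iint\nu(x,y)q(x)q(y)\,dx\,dy. \tag{10}$$

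If $\sigma=0$, the first term is at least $\alpha m-E(N_{\alpha,1})\sim\alpha m$. If $\sigma>0$, the last term is at least $C_0\alpha(\alpha\int_{x_0}^\infty\mu q)^2\sim C_0\sigma^2\alpha m^2$, by (8) and (9). So for some $c>0$ and all large $\alpha$,

$$v\ge c\,\alpha m\quad(\sigma=0),\qquad v\ge c\,\alpha m^2\quad(\sigma>0). \tag{11}$$

In both cases $\alpha v^{-3/2}\int f^3\to0$. By Campbell's theorem, the characteristic function of $\{S-E(S)\}/\sqrt v$ is the exponential of

$$\alpha\int\left(e^{itf/\sqrt v}-1-itf/\sqrt v\right)=-\frac{t^2}2+O\left(\alpha v^{-3/2}\int f^3\right).$$

Thus $\{S-E(S)\}/\sqrt v\to\mathcal N(0,1)$.

**The remainder.** The Mecke formula gives $E(N_\alpha S)=\alpha\int f(z)\{E(N_\alpha)+f(z)\}\,dz$. So $\mathrm{cov}(N_\alpha,S)=v$, and $\mathrm{var}(N_\alpha-S)=\mathrm{var}(N_\alpha)-v$. It remains to show that this is $o(v)$.

Write $W=W(x,y)$ and $\nu=\nu(x,y)$. Conditioning on the edge between two added points and using inclusion–exclusion,

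$$P(x,y)=W+(1-W)\{1-q(x)-q(y)+q(x)q(y)e^{\alpha\nu}\}.$$

Subtracting (10) from (7) gives

$$
\begin{aligned}
\mathrm{var}(N_\alpha)-v&=\alpha\int pq+\alpha^2\iint q(x)q(y)\{2W+(1-W)e^{\alpha\nu}-1-\alpha\nu\}\,dx\,dy\\
&\le2E(N_{\alpha,1})+\alpha^4\iint\nu^2e^{-\alpha\{\mu(x)+\mu(y)\}/2}\,dx\,dy .
\end{aligned}
$$

For the inequality we bounded the expression in braces by $W+(\alpha\nu)^2e^{\alpha\nu}$ and used (2) and (9).

In the last term, the region $x,y>x_0$ contributes at most $C_1^2\{\int(\alpha\mu)^2e^{-\alpha\mu/2}\}^2$. This is $O(m^2)$, since $u^2e^{-u/2}/(1-e^{-u})$ is bounded and $1-e^{-\alpha\mu}\le p$. By (2), the remaining region contributes at most $\alpha^4\overline W^2e^{-\alpha\mu(x_0)/2}\to0$.

By (8) and (11), both $E(N_{\alpha,1})$ and $m^2$ are $o(v)$. Hence $\mathrm{var}(N_\alpha-S)=o(v)$ and $\mathrm{var}(N_\alpha)\sim v$, and Slutsky's theorem concludes the proof. ∎

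**Remark 8.** The two cases in (11) are different. For $W(x,y)=e^{-x-y}$ we have $h(z)\le e^{-z}$, so $\mathrm{var}(N_\alpha)\sim\alpha m\sim\alpha\log\alpha$. The order $\alpha^{1+2\sigma}\ell_\sigma(\alpha)^2$ stated in Proposition 8 of CPR should therefore be read only as an upper bound in the almost dense regime.

## 5 Related work and Discussion

Veitch and Roy (2015, Theorem 6.1) proved (4) in probability, for $a=1$ and under smoothness conditions on $\mu$. The almost sure statement is due to CPR, and theirs is the only earlier proof we know. Naulet et al. (2021) use a version of Assumption 2 to control the risk of an estimator of $\sigma$.

We keep the outer scheme of CPR, a second moment bound followed by monotone interpolation, which they adapt from Veitch and Roy (2015) and Gnedin et al. (2007). The separation of common from exclusive neighbours is also present in the earlier second moment computations.

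The simplification lies in the variance bound. CPR derive an exact formula for $\mathrm{var}(N_\alpha)$ and treat $\mathrm{var}(N_{\alpha,j})$ separately. For the latter they expand the joint law of two degrees over the number of common neighbours and over the eight configurations of two loops and one edge. They estimate the resulting families of integrals with several lemmas on regular variation, recover $E(N_{\alpha,j})^2$ from the leading terms, and reassemble the monotone counts. In Proposition 5 the product $p(x)p(y)$ appears directly and loops need no attention. The only analytic input to the bound on the error terms is $\int\mu^s<\infty$.

Resampling is a familiar way to bound variances (Efron and Stein, 1981), and related couplings have been used for degrees. Bollobás et al. (2011) decouple two degrees by deleting the substructures that the two vertices share. Penrose (2018) alters the neighbours of one Poisson point while leaving the other points fixed. Here it is not enough to discard the event that two points share a neighbour: this costs $\alpha^3\iint\nu$, which exceeds the squared mean when $\sigma<1/2$. Resampling for one point only, together with monotonicity, retains the factor $q$ that makes the error small.

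For the clustering coefficients, CPR carry out a further variance expansion and control the non-monotone triangle counts between the terms of a subsequence. Adding $\widetilde N_{\alpha,j+1}$ removes the need for both. For Theorem 7 they verify the conditions of a second-order Poincaré inequality. Our proof is the projection method of Hájek (1968). The variable $S-E(S)$ is the first chaos of $N_\alpha$, and dominance of the first chaos also underlies the limit theorem of Reitzner and Schulte (2013) for geometric $U$-statistics.

## 6 The exponent in Assumption 2: an extension and an example

**Proposition 9.** *For $0<\sigma<1$, Theorem 2 remains true when the condition on $a$ in Assumption 2 is weakened to $a>1/2$.*

**Proof.** We may suppose that $1/2<a\le\sigma$ and $\alpha\ge1$. Let $\delta=(2a-1)/4$ and $s\in(\sigma,1)$. Write $\widetilde N_{\alpha,j}=Y'+Y''$, where $Y'$ counts the nodes with type in $I=\{x\mid\alpha\mu(x)>\alpha^{-\delta}\}$.

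Outside $I$ we have $\alpha\mu\le\alpha^{-\delta(1-s)}(\alpha\mu)^s$, so (3) gives $E(Y'')=O(\alpha+\alpha^{1+s-\delta(1-s)})$.

The bound on $P(x,y)$ in Proposition 5 is pointwise, so (6) holds for $Y'$ with the integrals restricted to $I$. There $(\alpha\mu)^a\le\alpha^\delta(\alpha\mu)^s$, and Step 1 gives $\mathrm{var}(Y')=O(\alpha^{1+s}+\alpha^{2+2s-2\delta})$.

For $s$ close enough to $\sigma$, there is thus $\kappa>0$ with

$$E|\widetilde N_{\alpha,j}-E(\widetilde N_{\alpha,j})|\le\mathrm{var}(Y')^{1/2}+2E(Y'')=O\{\alpha^{-\kappa}E(\widetilde N_{\alpha,j})\}.$$

Step 2 applies with Markov's inequality in place of Chebyshev's. ∎

**Example 10** (Failure at $a=1/2$). Let $0<\sigma<1$, and set $g(x)=x^{-\sigma}$ for $x\le1$ and $g(x)=x^{-1/\sigma}$ for $x>1$. This is an integrable decreasing involution, so $W(x,y)=\mathbf 1_{y\le g(x)}$ is symmetric and $\mu=g$. Assumption 1 holds with $\ell=1$, and $\nu(x,y)\le\{\mu(x)\mu(y)\}^{1/2}$.

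Fix $\epsilon>0$ with $\epsilon^{-\sigma}>2\Gamma(1-\sigma)$, and let $\alpha>\epsilon$. With probability $1-e^{-\epsilon}$, some point has type at most $\epsilon/\alpha$. Such a point is joined to every point of type at most $(\alpha/\epsilon)^\sigma$, and the number of these is Poisson with mean $\epsilon^{-\sigma}\alpha^{1+\sigma}$. By Theorem 1,

$$\liminf\mathrm{pr}\{N_\alpha>2E(N_\alpha)\}\ge1-e^{-\epsilon},$$

so (4) fails even in probability.

## 7 Conclusion

The almost sure sparsity and power-law behaviour of graphex processes follows from one pairwise inequality, which bounds the dependence between two nodes by the chance that they interact while one of them has small degree. Its proof uses only monotonicity and the Poisson structure of neighbourhoods, and for that reason it also covers local clustering.

## Appendix A Proof of Theorem 1

Let $G$ have the gamma density $u^{j-1}e^{-u}/(j-1)!$. A Poisson variable with mean $t$ is at least $j$ with probability $\mathrm{pr}(G<t)$. By Fubini's theorem,

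$$\frac{E(\widetilde N_{\alpha,j})}{\alpha}=\int p=E\{\mu^{-1}(G/\alpha)\}+\int W(x,x)\frac{\{\alpha\mu(x)\}^{j-1}}{(j-1)!}e^{-\alpha\mu(x)}\,dx .$$

The last integral tends to zero by dominated convergence. It is therefore negligible against $\mu^{-1}(1/\alpha)\sim\alpha^\sigma\ell(\alpha)$, which is non-decreasing and eventually positive.

The ratio $R_\alpha(u)=\mu^{-1}(u/\alpha)/\mu^{-1}(1/\alpha)$ tends to $u^{-\sigma}$, and is at most one for $u\ge1$. Given $\epsilon>0$, Potter's bound shows that, for large $\alpha$, it is at most $2u^{-\sigma-\epsilon}$ for all $u<1$. If $j>\sigma$, take $\epsilon<j-\sigma$. Dominated convergence gives $E\{R_\alpha(G)\}\to E(G^{-\sigma})=c_j$, as required.

Only the case $j=\sigma=1$ remains. Since $|e^{-u}-\mathbf 1_{u<1}|\le ue^{1-u}$, the case $j=2$ shows that

$$E\{\mu^{-1}(G/\alpha)\}=\int_0^1\mu^{-1}(u/\alpha)\,du+O\{\alpha\ell(\alpha)\}.$$

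This integral is finite because $\mu^{-1}$ is integrable, and it equals $\alpha\int_\alpha^\infty t^{-2}\mu^{-1}(1/t)\,dt\sim\alpha\ell_1(\alpha)$. The error is negligible because $\ell=o(\ell_1)$. ∎

## Appendix B Background on Poisson processes and regular variation

The following facts are in Last and Penrose (2017, Chapters 3–5).

- **Mecke formula.** Let $F\ge0$ be a measurable function of $k$ distinguished points and of the graph, not depending on the labels $\theta_i$. The expected sum of $F$ over ordered $k$-tuples of distinct points is $\alpha^k\int E(F_{x_1,\dots,x_k})\,dx_1\cdots dx_k$, where $F_{x_1,\dots,x_k}$ is the value of $F$ at added points of types $x_1,\dots,x_k$ in the enlarged graph. This is their Theorem 4.4, applied to the conditional expectation of $F$ given the Poisson process.
- **Colouring theorem.** If the points of a Poisson process are coloured independently, with probabilities depending on their positions, then the colour classes are independent Poisson processes. The intensity of a class is the original intensity times the probability of its colour.
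- **Campbell's theorem.** If $f$ and $f^2$ are integrable, then $\sum_if(\vartheta_i)\mathbf 1_{\theta_i\le\alpha}$ has mean $\alpha\int f$, variance $\alpha\int f^2$ and characteristic function $\exp\{\alpha\int(e^{itf}-1)\}$.

A positive measurable function $\ell$ is slowly varying if $\ell(ct)/\ell(t)\to1$ as $t\to\infty$, for every $c>0$. The following facts are in Bingham et al. (1987, Theorems 1.2.1 and 1.5.6, Propositions 1.3.6 and 1.5.9b).

- The convergence is uniform for $c$ in compact subsets of $(0,\infty)$, and $\ell(t)=t^{o(1)}$.
- **Potter's bound.** For each $\epsilon>0$ and all large $t$, we have $\ell(ct)\le2c^\epsilon\ell(t)$ for all $c\ge1$.
- If $\ell_1(t)=\int_t^\infty y^{-1}\ell(y)\,dy$ is finite, then $\ell_1$ is slowly varying and $\ell=o(\ell_1)$.
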